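\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\U}{\mathscr U}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof that Hai's functor is fully faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hai's functor turns a strict polynomial functor into an unstable module by evaluating it on $F(1)$.
Nguyen The Cuong proved that it is fully faithful on functors of a fixed degree. We give a short
proof of this theorem, at every prime, using substitutions in additive polynomials of several
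variables.
\end{abstract}

\section{Introduction}

Unstable modules over the Steenrod algebra and modules over Schur algebras can both be studied
through functors on vector spaces, by the work of Henn, Lannes and Schwartz \cite{HLS93} and of
Friedlander and Suslin \cite{FS97}. Hai \cite{Hai10} linked the two subjects by an exact functor
$\bar m_d$ from the category $\Pol_d$ of homogeneous strict polynomial functors of degree $d$ over
$\Fp$ to the category $\U$ of unstable modules. It sends $G$ to $G(F(1))$, where $F(1)$ is the free
unstable module on a class $u$ of degree one. Touz\'e \cite{Tou26} has recently recovered this
construction from a universal property. The subject of this note is the following result.

\begin{thm}[Nguyen The Cuong {\cite[Theorem 1.1]{Cuo14}}]\label{main}
For every prime $p$, every $d\geq 0$ and all $G,H\in\Pol_d$, Hai's functor induces a bijection
\[\Hom_{\Pol_d}(G,H)\longrightarrow\Hom_{\U}\bigl(G(F(1)),H(F(1))\bigr).\]
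\end{thm}

The only earlier proof we know is that of \cite{Cuo14}. It reduces to the case where $G$ is a
product $\Gamma^\lambda$ of divided powers and $H$ is a standard injective, and shows by induction
that one class generates $\Gamma^\lambda(F(1))$ modulo nilpotents. The possible images of this class
are then found by combining lemmas on sums of powers of $p$ with Milnor operations.

We work with arbitrary $G$ and $H$. The idea is to regard $F(1)$ as the space of additive
polynomials in $u$, and to introduce further variables. An example, also considered in
\cite{Cuo14}, shows how this helps. Take $p=2$, a morphism
$\varphi:\Gamma^2(F(1))\otimes F(1)\to S^3(F(1))$, and the class
$x=u_1^4\otimes u_1^4\otimes u_2^{16}$ in two variables. Lemma \ref{separate} provides a class $z$
of the same bidegree $(8,16)$ such that $\varphi(g_*x)=g_*z$ for every substitution $g$ of additive
polynomials in $u$ for $u_1$ and $u_2$. The bidegree forces
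\[z=\alpha\,(u_1^4\cdot u_1^4\cdot u_2^{16})+\beta\,(u_1^8\cdot u_2^8\cdot u_2^8).\]
Substitute $u^{32}$ for $u_1$ and $u$ for $u_2$. All the exponents in $g_*x$ are then at least $16$,
and $\varphi$ preserves this property. Hence $\beta=0$, and what remains is the value on $x$ of a
multiple of the product $\Gamma^2\otimes\Gamma^1\to S^3$. The general case is no harder.

Several ingredients are borrowed. Testing $\varphi$ on classes with widely spaced exponents is the
method of \cite{Cuo14}, where it is traced to Franjou and Schwartz \cite{FS90}. The count that ends
Lemma \ref{count}, and the idea of bounding exponents from below to obtain it, come from
\cite[Section 5]{Cuo14}. The view of Steenrod operations as substitutions goes back to Milnor
\cite{Mil58} (see \cite{Pow07} for unstable modules), and the factorization of additive polynomials
to Ore \cite{Ore33}. Our contribution is the passage to several variables in Lemma \ref{separate}.
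It replaces both the generators modulo nilpotents and the lemmas on sums of powers of $p$, and it
makes the reduction to projectives and injectives unnecessary.

\subsection*{Organization of the article}

Sections 2 and 3 collect standard material on unstable modules and on strict polynomial functors.
Section 4 states a key lemma and derives Theorem \ref{main} from it. Section 5 proves the key lemma.
No result of \cite{Cuo14} is used.

\section{Unstable modules and additive polynomials}

Our conventions are those of \cite{Hai10,Cuo14}. The Steenrod algebra is generated by the reduced
powers $P^k$, placed in degree $k(p-1)$, with $P^k=Sq^k$ if $p=2$. Instability means that $P^kx=0$
when $k$ exceeds the degree of $x$. For odd $p$, doubling degrees makes $\U$ a full subcategory of
the usual category of unstable modules, so Theorem \ref{main} holds for that category too. The module
$F(1)$ has basis $u,u^p,u^{p^2},\dots$, and the only nonzero $P^k(u^{p^i})$ with $k>0$ is
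$P^{p^i}(u^{p^i})=u^{p^{i+1}}$.

Let $K$ be an algebraic closure of $\Fp$. Write $E_t$ for the space of additive polynomials over $K$
in $u_1,\dots,u_t$. It has a basis consisting of the $u_b^e$, with $1\leq b\leq t$ and
$e\in\{1,p,p^2,\dots\}$; we call these the \emph{monomials}. We put $E=E_1=K\otimes F(1)$, with
variable $u$.

\begin{defi}
A \emph{substitution} is a $K$-linear map $g:E_s\to E_t$ such that $g(w^p)=g(w)^p$ for all $w$.
\end{defi}

A substitution is determined by the polynomials $g(u_b)$, which can be chosen freely. For $e$ a power
of $p$, we denote by $\sigma_e:E\to E$ the substitution $u\mapsto u^e$. It is injective, and its
image is spanned by the monomials of exponent at least $e$.

\begin{lem}\label{operations}
For each substitution $g:E\to E$ there is a $K$-linear endomorphism $T_g$ of $K\otimes M$, natural in
$M\in\U$, which equals $g^{\otimes d}$ when $M=F(1)^{\otimes d}$.
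\end{lem}

\begin{proof}
If $g(u)=au+bu^p$, put $T_g(x)=\sum_{k=0}^n a^{n-k}b^kP^kx$ for $x\in M^n$. This equals $g$ on $E$,
and $T_g(x\otimes y)=T_g(x)\otimes T_g(y)$ by the Cartan formula and instability.

It remains to see that every $g$ is a composite of substitutions of this kind. Suppose that $g(u)$
has degree $p^m$ with $m\geq2$. If it has a nonzero root $\alpha$, put $\ell=u^p-\alpha^{p-1}u$.
Otherwise it is a scalar multiple of $u^{p^m}$, and we put $\ell=u^p$. Expand $g(u)$ in the basis
$u,\ell,\ell^p,\dots$ of $E$. The coefficient of $u$ vanishes (in the first case, evaluate at
$\alpha$), so $g(u)=\sum_{i<m}c_i\ell^{p^i}$. Thus $g$ is the substitution
$u\mapsto\sum_{i<m}c_iu^{p^i}$ followed by $u\mapsto\ell$, and we conclude by induction on $m$.
\end{proof}

\section{Weights and Hai's functor}

We refer to \cite{FS97,Pir03} for strict polynomial functors. An object $G$ of $\Pol_d$ is a linear
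functor, with finite dimensional values, on the category whose objects are the finite dimensional
$\Fp$-vector spaces and whose morphism spaces are
$\Gamma^d\Hom(V,W)=(\Hom(V,W)^{\otimes d})^{\mathfrak S_d}$. It extends to all vector spaces by
filtered colimits. Theorem \ref{main} is trivial for $d=0$, so we assume $d\geq1$.

\medskip\noindent\emph{Scalars.}
We write $G(K\otimes V)$ for $K\otimes G(V)$, and keep the same name for a linear map and its
extension to $K$. A $K$-linear map $f:K\otimes V\to K\otimes W$ acts through
$f^{\otimes d}\in K\otimes\Gamma^d\Hom(V,W)$. We denote this action by $f_*$, whatever the functor.
Since $K$ is infinite, the elements $f^{\otimes d}$ span $K\otimes\Gamma^d\Hom(V,W)$ for finite
dimensional $V,W$. Therefore a family of $\Fp$-linear maps $\eta_V:G(V)\to H(V)$ is a morphism of
$\Pol_d$ as soon as it commutes with all these $f_*$. An injective $f$ has a retraction, so $f_*$ is
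injective. We may thus regard $G(W')$ as a subspace of $G(W)$ when $W'\subset W$.

\medskip\noindent\emph{Weights.}
Let $W$ be a $K$-vector space with a basis $B$. A \emph{weight} is a multiset $\mu$ of $d$ elements
of $B$. There is a decomposition $G(W)=\bigoplus_\mu G(W)_\mu$ in which a diagonal map
$w\mapsto c_ww$ ($w\in B$) acts on $G(W)_\mu$ by $\prod_{w\in\mu}c_w$. The \emph{weights of an
element} are those of its nonzero components. Let $W'$ be spanned by a subset $B'$ of $B$. Taking
$c_w\in\{0,1\}$ shows that $G(W')$ is the sum of the $G(W)_\mu$ for which all members of $\mu$ lie in
$B'$, and that the coordinate projection $W\to W'$ induces the projection onto this sum.

We always give $E_t$ its basis of monomials. A weight has \emph{multidegree} $m=(m_1,\dots,m_t)$ if
the product of its members is $u_1^{m_1}\cdots u_t^{m_t}$. We denote by $\pi_m$ the projection of
$G(E_t)$ onto the sum of the weight spaces of multidegree $m$.

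\medskip\noindent\emph{Hai's functor.}
From \cite{Hai10} we need only the following description. On underlying vector spaces and linear maps,
$\bar m_d$ is evaluation on $F(1)$, and it sends the tensor power functor $\otimes^d$ to the unstable
module $F(1)^{\otimes d}$.

\begin{pro}\label{commute}
Let $\varphi:G(F(1))\to H(F(1))$ be a morphism of $\U$. Its extension $\varphi:G(E)\to H(E)$
satisfies $\varphi g_*=g_*\varphi$ for every substitution $g:E\to E$.
\end{pro}

\begin{proof}
The endomorphisms $T_g$ and $g_*$ of $G(E)$ are natural in $G$ and agree for $G=\otimes^d$. By the
Yoneda lemma, any $G$ is a quotient of a sum of functors $\Gamma^d\Hom(V,-)$, and these embed in sums
of copies of $\otimes^d$. So $T_g=g_*$ on $G(E)$, and likewise on $H(E)$. Finally, $\varphi$ commutes
with $T_g$ by Lemma \ref{operations}.
\end{proof}

\section{Reduction to a key lemma}

From now on we fix $G,H\in\Pol_d$ and a morphism $\varphi:G(F(1))\to H(F(1))$ of $\U$.

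\begin{lem}[Key lemma]\label{key}
Let $V$ be a finite dimensional $K$-vector space and let $x\in G(V)$. There exists $z\in H(V)$ such
that $\varphi(f_*x)=f_*z$ for every $K$-linear map $f:V\to E$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
For each finite dimensional $\Fp$-vector space $V$, choose a linear injection $i_V:V\to F(1)$ and a
linear retraction $r_V$. Any morphism $\eta:G\to H$ with $\eta_{F(1)}=\varphi$ satisfies
\[\eta_V=(r_V)_*\,\varphi\,(i_V)_*,\]
so there is at most one. Conversely, define $\eta_V$ by this formula. Apply Lemma \ref{key} to
$K\otimes V$. The choice $f=i_V$ shows that $z=\eta_V(x)$, whence
\begin{equation}\label{natural}
\varphi f_*=f_*\eta_V\qquad\text{for all $K$-linear } f:K\otimes V\to E.
\end{equation}
For a $K$-linear map $h:K\otimes V\to K\otimes W$, we use \eqref{natural} twice to get
\[(i_W)_*\,\eta_Wh_*=\varphi\,(i_Wh)_*=(i_W)_*\,h_*\eta_V .\]
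As $(i_W)_*$ is injective, $\eta$ is a morphism of $\Pol_d$. Applying \eqref{natural} to the
inclusions of the finite dimensional subspaces of $F(1)$ gives $\eta_{F(1)}=\varphi$.
\end{proof}

\section{Proof of the key lemma}

Fix a power $q$ of $p$ with $q>d$. The statement of Lemma \ref{key} is invariant under isomorphisms
of $V$ and additive in $x$. We may therefore suppose that
\[V=\bigl\langle u_1^{q},u_2^{q^2},\dots,u_t^{q^t}\bigr\rangle\subset E_t\]
and that $x$ has a single weight, in which $u_b^{q^b}$ occurs $\lambda_b$ times. Then
$\lambda_1+\dots+\lambda_t=d$, and $x$ has multidegree $n=(\lambda_1q,\dots,\lambda_tq^t)$.
We first construct $z$ in $H(E_t)$, and then show that it lies in $H(V)$.

\subsection{Separating the variables}

\begin{lem}\label{separate}
There exists $z\in H(E_t)$ of multidegree $n$ such that $\varphi(g_*x)=g_*z$ for every substitution
$g:E_t\to E$.
\end{lem}

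\begin{proof}
Let $\Delta:E\to E_t$ be the substitution $u\mapsto u_1+\dots+u_t$, and let $\nabla:E_t\to E$ be the
substitution sending every $u_b$ to $u$. We claim that
\begin{enumerate}
\item[(i)] $\varphi$ commutes with $g_*\pi_n\Delta_*$ for every substitution $g:E_t\to E$;
\item[(ii)] $\pi_n\Delta_*\nabla_*x=x$.
\end{enumerate}
Granting this, $z=\pi_n\Delta_*\varphi(\nabla_*x)$ is as required, since
$\varphi(g_*x)=\varphi(g_*\pi_n\Delta_*\nabla_*x)=g_*z$.

(i) For $c\in K^t$, let $[c]:E_t\to E_t$ be the substitution $u_b\mapsto c_bu_b$. By Proposition
\ref{commute}, $\varphi$ commutes with
\[(g\,[c]\,\Delta)_*=\sum_m c_1^{m_1}\cdots c_t^{m_t}\;g_*\pi_m\Delta_* .\]
On any given element this sum is finite. Since $K$ is infinite, we may compare the coefficients of
these polynomials in $c$.

(ii) The map $\Delta\nabla$ sends $u_b^{q^b}$ to $\sum_a u_a^{q^b}$. It therefore takes $V$ into the
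span $U$ of the monomials $u_a^{q^b}$, $1\leq a,b\leq t$. If $\rho:U\to V$ is the coordinate
projection, then $\rho\Delta\nabla$ is the identity on $V$. Consider a weight of multidegree $n$ in
$G(U)$, containing $u_a^{q^b}$ with multiplicity $\mu_{ab}$. Then $\sum_b\mu_{ab}q^b=\lambda_aq^a$
for each $a$. All $\mu_{ab}$ and $\lambda_a$ are at most $d<q$, so uniqueness of expansions in base
$q$ gives $\mu_{ab}=0$ for $a\neq b$. Hence $\pi_n=\pi_n\rho_*$ on $G(U)$, and
$\pi_n\Delta_*\nabla_*x=\pi_n(\rho\Delta\nabla)_*x=x$.
\end{proof}

\subsection{Counting the monomials}

\begin{lem}\label{count}
The element $z$ of Lemma \ref{separate} lies in $H(V)$.
\end{lem}

\begin{proof}
Choose a power $Q>q^t$ of $p$ such that $z\in H(W)$, where $W\subset E_t$ is spanned by the monomials
of exponent less than $Q$. Fix $b$, and consider the substitution
\[g(u_b)=u,\qquad g(u_a)=u^{Q^a}\quad(a\neq b).\]
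It sends distinct monomials of $W$ to distinct monomials of $E$, so the weights of $g_*z$ are exactly
the images of the weights of $z$. Moreover $g(V)\subset\sigma_{q^b}(E)$, so $g_*x$ lies in the image
of $(\sigma_{q^b})_*$. By Proposition \ref{commute}, so does $\varphi(g_*x)=g_*z$. Thus no weight of
$g_*z$ contains a monomial $u^e$ with $e<q^b$, and no weight of $z$ contains a monomial $u_b^e$ with
$e<q^b$.

Now let $\mu$ be a weight of $z$. For each $b$, the members of $\mu$ in the variable $u_b$ have
exponents at least $q^b$, and these exponents add up to $\lambda_bq^b$. So there are at most
$\lambda_b$ such members, with equality only if all of them are $u_b^{q^b}$. Since $\mu$ has
$d=\sum_b\lambda_b$ members, equality holds for every $b$. Hence $z\in H(V)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Take $z\in H(V)$ as above, let $f:V\to E$ be linear, and put $\sigma=\sigma_{q^t}$. Every exponent in
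the polynomial $\sigma f(u_b^{q^b})$ is divisible by $q^b$. As $K$ is perfect, this polynomial is the
$q^b$-th power of some $g_b\in E$. The substitution $g:u_b\mapsto g_b$ then agrees with $\sigma f$ on
$V$. By Proposition \ref{commute} and Lemma \ref{separate},
\[\sigma_*\varphi(f_*x)=\varphi(g_*x)=g_*z=\sigma_*f_*z .\]
Since $\sigma_*$ is injective, $\varphi(f_*x)=f_*z$.
\end{proof}

\begin{rem}
The equality of the degrees of $G$ and $H$ enters the proof of Lemma \ref{key} only in the count at
the end of Lemma \ref{count}. If $H$ has degree greater than $d$, that count gives $z=0$, so every
morphism $G(F(1))\to H(F(1))$ is zero.
\end{rem}

\begin{thebibliography}{HLS93}

\bibitem[Cuo14]{Cuo14} Nguyen The Cuong, \emph{Homogeneous strict polynomial functors as unstable
modules}, arXiv:1407.5964 (2014).

\bibitem[FS90]{FS90} V. Franjou and L. Schwartz, \emph{Reduced unstable $A$-modules and the modular
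representation theory of the symmetric groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{23} (1990),
593--624.

\bibitem[FS97]{FS97} E. M. Friedlander and A. Suslin, \emph{Cohomology of finite group schemes over a
field}, Invent. Math. \textbf{127} (1997), 209--270.

\bibitem[Hai10]{Hai10} Nguyen Dang Ho Hai, \emph{Foncteurs polynomiaux stricts et modules instables
sur l'alg\`ebre de Steenrod}, J. Algebra \textbf{324} (2010), 860--874.

\bibitem[HLS93]{HLS93} H.-W. Henn, J. Lannes and L. Schwartz, \emph{The categories of unstable
modules and unstable algebras over the Steenrod algebra modulo nilpotent objects}, Amer. J. Math.
\textbf{115} (1993), 1053--1106.

\bibitem[Mil58]{Mil58} J. Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. (2)
\textbf{67} (1958), 150--171.

\bibitem[Ore33]{Ore33} O. Ore, \emph{On a special class of polynomials}, Trans. Amer. Math. Soc.
\textbf{35} (1933), 559--584.

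\bibitem[Pir03]{Pir03} T. Pirashvili, \emph{Introduction to functor homology}, in: Rational
representations, the Steenrod algebra and functor homology, Panor. Synth\`eses \textbf{16},
Soc. Math. France, 2003.

\bibitem[Pow07]{Pow07} G. M. L. Powell, \emph{Unstable modules over the Steenrod algebra revisited},
Geom. Topol. Monogr. \textbf{11} (2007); arXiv:0903.4992.

\bibitem[Tou26]{Tou26} A. Touz\'e, \emph{The universal property of strict polynomial functors},
arXiv:2607.00631 (2026).

\end{thebibliography}
\end{document}
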